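\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pol}{pol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Finiteness principles for near-isometries]{Finiteness principles for near-isometries\\ and selections of almost affine maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 54C20. Secondary 30C65, 54C65.}
\keywords{Whitney extension problem, finiteness principle, bi-Lipschitz maps, quasiconformal maps, almost affine maps, Lipschitz selection}

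\begin{abstract}
Let $f$ map an arbitrary set $E\subset\RR^n$ into $\RR^N$, where $N\ge\max\{n,2\}$. Suppose that $\eps$ is small and that the restriction of $f$ to any $k$ points extends to a $(1+\eps)$-bi-Lipschitz homeomorphism of $\RR^N$. Must $f$ extend to a $(1+C\eps)$-bi-Lipschitz homeomorphism? We show that the answer is yes for some $k$ exactly when $N\ge2n$ or $n=N=2$, and that the least such $k$ is $3\cdot2^{n-1}$. For uniformly disconnected sets the answer is yes in all dimensions. The same results hold for quasiconformal maps. The proof combines the extension theorem for almost affine maps of Azzam, Badger and Toro with a new selection theorem for maps into Stiefel manifolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A homeomorphism of $\RR^N$ ($N\ge2$) that changes distances by a factor of at most $1+\eps$ has a simple structure when $\eps$ is small:
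\begin{itemize}
\item on each ball it agrees with an isometry, up to $O(\eps)$ times the radius;
\item the isometry changes by $O(\eps)$ when the ball is halved; and
\item over about $1/\eps$ scales, these changes can add up to any rotation.
\end{itemize}
A map of small distortion that is given only on a subset need not have this structure, and it may have no bi-Lipschitz extension at all. Much work has gone into finding sets on which \emph{every} such map extends with small distortion; see \cite{TV,Vai,ATV,AT}. Damelin and Fefferman \cite{DF1,DF2} posed the corresponding Whitney problem for individual maps: how can one decide whether a \emph{given} map on a \emph{given} set extends with small distortion? See \cite{Dam} for a survey.

For classical spaces of smooth functions, Whitney's problem is answered by a finiteness principle. A function extends, with comparable norm, as soon as its restrictions to a fixed number of points do so uniformly. This was proved by Shvartsman \cite{Shv87} for the Zygmund class, by Brudnyi and Shvartsman \cite{BS} for $C^{1,\omega}$, and by Fefferman \cite{Fef} for $C^{m,1}$. In this paper we determine when there is such a principle for near-isometries.

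Let $1\le n\le N$, and regard $\RR^n$ as a subspace of $\RR^N$. An \emph{$\eps$-extension} of a map $f:E\to\RR^N$, $E\subset\RR^n$, is a homeomorphism $F$ of $\RR^N$ such that $F|_E=f$ and
\[(1+\eps)^{-1}|x-y|\le|F(x)-F(y)|\le(1+\eps)|x-y|\quad\text{for all }x,y\in\RR^N.\]
We say that \emph{the finiteness principle holds for $(n,N)$ with $k$ points} if there are $C,\eps_0>0$ such that, for all $E\subset\RR^n$, all $f:E\to\RR^N$ and all $0<\eps\le\eps_0$,
\begin{equation}\label{e:FP}
\begin{gathered}
\text{if $f|_S$ has an $\eps$-extension for every $S\subset E$ with $\#S\le k$,}\\
\text{then $f$ has a $C\eps$-extension.}
\end{gathered}
\end{equation}
The closest earlier result that we know concerns sets of bounded cardinality. It was formulated for diffeomorphisms, and we will not use it.

\begin{theorem}[\cite{DF2}]\label{t:DF}
Let $n=N\ge2$. For all $K$ and $\eps>0$ there is $\delta>0$ with the following property. If $\#E\le K$ and $f|_S$ has a $\delta$-extension whenever $\#S\le2n+2$, then $f$ has an $\eps$-extension.
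\end{theorem}

Our first main result removes every hypothesis on $E$, and gives a linear bound, in the plane and in high codimension.

\begin{theorem}\label{t:main}
Suppose that $N\ge2n$ or $n=N=2$. Then the finiteness principle holds for $(n,N)$ with $3\cdot2^{n-1}$ points. It does not hold with fewer points.
\end{theorem}

The second shows that in all other dimensions the principle fails, even qualitatively.

\begin{theorem}\label{t:fail}
Suppose that $N\ge3$ and $n\le N\le2n-1$. For all $k$ and $\eps>0$ there are a closed set $E\subset\RR^n$ and a map $f:E\to\RR^N$ such that $f|_S$ has an $\eps$-extension whenever $\#S\le k$, but no bi-Lipschitz or quasiconformal homeomorphism of $\RR^N$ extends $f$.
\end{theorem}

By the Arzel\`a--Ascoli theorem, for each $L$ some finite subset of this set $E$ admits no $L$-bi-Lipschitz extension. Thus the number $\delta$ in Theorem \ref{t:DF} must depend on $K$ when $n\ge3$, however many points are tested. Nevertheless, cardinality is not the relevant parameter. A set $E$ is \emph{$A$-uniformly disconnected} if, for every $r>0$, each finite sequence in $E$ with steps of length at most $r$ has diameter at most $Ar$. Sets with at most $A$ points have this property, and so do many Cantor sets.

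\begin{theorem}\label{t:ud}
Let $N\ge2$ and $1\le n\le N$. Then \eqref{e:FP} holds with $k=3\cdot2^{n-1}$ for all $A$-uniformly disconnected sets $E\subset\RR^n$, with $C$ and $\eps_0$ depending only on $N$ and $A$.
\end{theorem}

Define a \emph{quasiconformal $\eps$-extension} to be an extension to a $(1+\eps)$-quasiconformal homeomorphism of $\RR^N$, of either orientation.

\begin{theorem}\label{t:qc}
Theorems \ref{t:main} and \ref{t:ud} remain true for quasiconformal $\eps$-extensions.
\end{theorem}

Following V\"ais\"al\"a \cite{Vai}, a set has the \emph{bi-Lipschitz extension property} in $\RR^N$ if for each $\eps>0$ there is $\delta>0$ such that every $(1+\delta)$-bi-Lipschitz map from the set into $\RR^N$ has an $\eps$-extension.

\begin{corollary}\label{c:blep}
Let $N>n$. Every subset of $\RR^n$ has the bi-Lipschitz extension property in $\RR^N$ if and only if $N\ge2n$.
\end{corollary}

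Our starting point is the idea of Azzam, Badger and Toro \cite{ABT} that extendability is carried by a \emph{compatible family} of affine approximations, one for each location and scale. Once such a family is given, their theorem produces an extension with only a linear loss, whatever the geometry of the set. In \cite{ABT} the family comes from an ambient map that is already present. Here we have to construct it from the data, and at scales where $E$ is nearly flat the data determine only part of it.

This is a Lipschitz selection problem. For convex sets of admissible values there are general finiteness theorems \cite{Shv01,FS}, but our admissible values form Stiefel manifolds. The metric part of our argument adapts Shvartsman's induction on dimension \cite{Shv87,Shv01}, which is also the origin of the number $3\cdot2^{n-1}$. Two further observations handle the lack of convexity. First, each constraint can be relaxed to an affine condition that is preserved by the polar decomposition. Second, the relaxed solution can degenerate only where $E$ is flat through many scales. There the space of locations and scales has dimension $n$ rather than $n+1$, and the theorems of Lang and Schlichenmaier \cite{LS} apply precisely when $N\ge2n$.

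Sections \ref{s:p1} and \ref{s:p2} collect background on almost affine maps and on Nagata dimension. In \S\ref{s:outline} we state the new ingredients and deduce the main theorems from them. The ingredients are proved in \S\S\ref{s:equiv}--\ref{s:sharp}.

The notation $a\lesssim b$, or $a=O(b)$, indicates an inequality with a constant that depends only on $N$, and on $A$ when $E$ is assumed to be $A$-uniformly disconnected. The letter $C$ denotes such a constant, and ``small'' means less than such a constant. Balls are closed, and $\|\cdot\|$ is the operator norm.

\section{Preliminaries I: near-isometries and almost affine maps}\label{s:p1}

We label the ball $B(x,r)\subset\RR^m$ by the point $(x,r)$ of the upper half-space $\HH^{m+1}$. The hyperbolic metric $\rho$ satisfies
\begin{equation}\label{e:rho}
\rho\big((x,r),(y,s)\big)=\log\frac{(|x-y|+r+s)^2}{rs}+O(1).
\end{equation}
The linear part of an affine map $A$ is denoted by $A'$.

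\begin{theorem}[{\cite{John}; \cite[Chapter 4]{Res}; \cite{AB}}]\label{t:john}
Let $\eps$ be small, and let $F$ be a $(1+\eps)$-bi-Lipschitz (respectively, $(1+\eps)$-quasiconformal) homeomorphism of $\RR^N$. For every ball $B(x,r)$ there is an isometry (respectively, a similarity) $A$ such that $|F-A|\lesssim\eps\|A'\|r$ on $B(x,r)$.
\end{theorem}

The bi-Lipschitz case is John's theorem, and the planar quasiconformal case follows from \cite{AB}. For $N\ge3$, Reshetnyak's theorem gives on each ball a M\"obius map $\phi$ such that $\phi\circ F$ is within $O(\eps)$ of the identity, relative to the radius. To obtain a similarity, normalize $B(x,r)=B(0,1)$ and apply that theorem on two overlapping caps that cover $\RR^N\cup\{\infty\}$. The two M\"obius maps differ by one that is $O(\eps)$-close to the identity on a fixed open set, hence on the sphere. So one map $\phi$ serves on the whole sphere. After a rotation of size $O(\eps)$ it fixes $\infty$.

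\begin{corollary}\label{c:john}
For $F$ as above there are maps $R:\HH^{N+1}\to O(N)$ and $a:\HH^{N+1}\to\RR$, with $a=0$ in the bi-Lipschitz case, such that for $p=(x,r)$, $y,z\in B(x,r)$ and $q\in\HH^{N+1}$,
\begin{gather}
|F(y)-F(z)-e^{a(p)}R(p)(y-z)|\lesssim\eps e^{a(p)}r,\label{e:j1}\\
|a(p)-a(q)|+\|R(p)-R(q)\|\lesssim\eps(1+\rho(p,q)).\label{e:j2}
\end{gather}
Each $R(p)$ has the same orientation as $F$.
\end{corollary}

\begin{proof}
Let $e^{a(p)}R(p)$ be the linear part of the map in Theorem \ref{t:john}. If $\rho(p,q)\le1$, then both balls lie in a third ball of comparable radius, and comparing the three approximations gives \eqref{e:j2}. In general, subdivide the geodesic from $p$ to $q$. The last assertion follows by comparing degrees on $B(x,r)$.
\end{proof}

Let $S\subset\RR^N$. As in \cite{ABT}, a map $f:S\to\RR^N$ is \emph{$\lambda$-almost affine} with respect to affine maps $A_{x,r}$ ($x\in S$, $r>0$) if $|f-A_{x,r}|\le\lambda\|A'_{x,r}\|r$ on $S\cap B(x,r)$ and
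\[\|A'_{x,r}-A'_{y,s}\|\le\lambda\min\{\|A'_{x,r}\|,\|A'_{y,s}\|\}\quad\text{when }|x-y|\le\max\{r,s\},\ \tfrac12\le\tfrac rs\le2.\]

\begin{theorem}[{\cite[Theorem 8.2 and Definition 8.3]{ABT}}]\label{t:abt}
Let $S\subsetneq\RR^N$ be closed and let $\lambda$ be small. Suppose that $f:S\to\RR^N$ is nonconstant and $\lambda$-almost affine with respect to similarities $A_{x,r}$. Then $f$ extends to a quasisymmetric embedding $F:\RR^N\to\RR^N$ that is $C\lambda$-almost affine with respect to a family extending the given one. For $x\notin S$, with nearest point $x'\in S$, this family satisfies $A_{x,r}=A_{x',r}$ when $r\ge|x-x'|/2$, and $A_{x,r}$ is independent of $r$ when $r<|x-x'|/2$.
\end{theorem}

A quasisymmetric embedding $F$ of $\RR^N$ into itself is proper and open, hence onto. If $|y-x|\le|z-x|$ implies $|F(y)-F(x)|\le H|F(z)-F(x)|$, then $F$ is $H^{N-1}$-quasiconformal. Quasiconformal homeomorphisms of $\RR^N$ are quantitatively quasisymmetric. See \cite[\S2]{ABT} for these facts.

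For an injective linear map $M$, let $\pol(M)=M(M^*M)^{-1/2}$. This is an isometric embedding that depends smoothly on $M$. In particular, $\pol$ is Lipschitz on compact sets of injective maps. If $T$ is a partial isometry and $P=T^*T$, then
\begin{equation}\label{e:pol}
MP=T\ \text{ and }\ M^*T=P\quad\Longrightarrow\quad\pol(M)P=T,
\end{equation}
because the hypotheses give $M^*MP=P$.

\section{Preliminaries II: Nagata dimension and Lipschitz sections}\label{s:p2}

We say that a metric space has \emph{type $(m,c)$} if for every $s>0$ it is covered by sets of diameter at most $cs$ that fall into $m+1$ classes, so that points in different members of one class are more than $s$ apart. Subsets inherit the type. The least $m$ for which some $c$ exists is the Nagata dimension \cite[Proposition 2.5]{LS}. Below, manifolds are smoothly embedded in Euclidean spaces and carry the induced distance.

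\begin{theorem}[{\cite[Theorems 1.5, 3.7 and 5.1]{LS}}]\label{t:LS}
Let $m\ge1$. The space $\HH^m$ has Nagata dimension $m$. If $Y$ has type $(m,c)$ and $\mathcal F$ is a compact $(m-1)$-connected manifold, then every $\lambda$-Lipschitz map from a closed subset of $Y$ into $\mathcal F$ has a $C(m,c,\mathcal F)\lambda$-Lipschitz extension to $Y$.
\end{theorem}

We need a version for bundles in which only the local dimension has to match the connectivity of the fiber. A space is \emph{$1$-separated} if distinct points are at distance at least $1$.

\begin{lemma}\label{l:section}
Let $\mathcal E\to\mathcal B$ be a smooth bundle of compact manifolds with $(D-1)$-connected fiber, $D\ge1$. Let $Y$ be a $1$-separated space of type $(m,c)$ in which every ball of radius $s$ has type $(D,c)$. Let $b:Y\to\mathcal B$ be $(\Lambda/s)$-Lipschitz. Then every $(\Lambda/s)$-Lipschitz lift $g$ of $b$ over a subset $Y_0\subset Y$ extends to a $(\Lambda'/s)$-Lipschitz lift over $Y$, where $\Lambda'$ depends only on $\Lambda,m,D,c$ and the bundle.
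\end{lemma}

\begin{proof}
Take a cover of $Y$ at scale $s'=\theta s$, with classes $0,\dots,m$. For a member $B$, let $B^+$ be its closed $s'$-neighborhood. If $\theta=\theta(\Lambda,c,\mathcal E)$ is small, then $\diam B^+\le s$, and over $b(B^+)$ the bundle has a bi-Lipschitz trivialization with uniform constant.

Let $Y_j$ be the union of $Y_0$ and the members of the classes $0,\dots,j-1$. Suppose that $g$ is defined and $(\Lambda_j/s)$-Lipschitz on $Y_j$. For each $B$ in class $j$, use Theorem \ref{t:LS} to extend the fiber component of $g$ from $B^+\cap Y_j$ to $B^+$, and keep the values on $B$. If $B^+\cap Y_j$ is empty, use a constant. This defines $g$ on $Y_{j+1}$.

If $y\in B$ and $y'\in Y_{j+1}$ are at most $s'$ apart, then $y'\in B\cup(B^+\cap Y_j)$, so the local extension controls this pair. Pairs that are more than $s'$ apart are controlled by $\diam\mathcal E$. Hence $g$ is $(\Lambda_{j+1}/s)$-Lipschitz on $Y_{j+1}$, and we finish after $m+1$ steps.
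\end{proof}

\section{Outline of the argument and proofs of the main theorems}\label{s:outline}

\subsection{Constraints and selections}
Fix a finite set $E\subset\RR^n$ with $\#E\ge2$ and an injective map $f:E\to\RR^N$. Let $X$ be a maximal $1$-separated subset of $E\times(0,\infty)\subset\HH^{n+1}$. If $N>n$, let $\cV$ be the Stiefel manifold of linear isometric embeddings $\RR^n\to\RR^N$. If $N=n$, let $\cV=SO(n)$. Put
\[n_*=\min\{n,N-1\},\qquad\kappa=3\cdot2^{n_*-1}.\]
An element of $\cV$ is determined by its restriction to any subspace of dimension $n_*$.

\begin{definition}
A \emph{constraint of rank $k$} is a triple $\alpha=(p_\alpha,t_\alpha,T_\alpha)$, where $p_\alpha\in X$, $t_\alpha\ge1$, and $T_\alpha:\RR^n\to\RR^N$ is a partial isometry of rank $k$. We write $P_\alpha=T_\alpha^*T_\alpha$, and $V_\alpha$ for the range of $P_\alpha$. A \emph{$\lambda$-selection} of an indexed family $\cC$ of constraints is a $\lambda$-Lipschitz map $U:X\to\cV$ such that
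\[\|U(p_\alpha)P_\alpha-T_\alpha\|\le\lambda t_\alpha\quad\text{for all }\alpha\in\cC.\]
We extend $\rho$ to a metric $d$ on the disjoint union $X\sqcup\cC$ by
\[d(p,\alpha)=t_\alpha+\rho(p,p_\alpha),\qquad d(\alpha,\beta)=t_\alpha+t_\beta+\rho(p_\alpha,p_\beta)\quad(\alpha\ne\beta).\]
\end{definition}

Each pair $\{y,z\}\subset E$, ordered in some way, defines a constraint $\alpha$ of rank one. Put
\[u_\alpha=\frac{y-z}{|y-z|},\qquad u'_\alpha=\frac{f(y)-f(z)}{|f(y)-f(z)|},\qquad a_\alpha=\log\frac{|f(y)-f(z)|}{|y-z|}.\]
Let $T_\alpha v=\langle v,u_\alpha\rangle u'_\alpha$ and $t_\alpha=1$, and choose $p_\alpha\in X$ within distance $1$ of $(y,|y-z|)$. For $S\subset E$, let $\cC_1(S)$ be the family of constraints defined by pairs in $S$, and let $\cC_1=\cC_1(E)$. The next two lemmas, proved in \S\ref{s:equiv}, translate extension into selection.

\begin{lemma}\label{l:nec}
Let $\eps$ be small. Suppose that $f|_S$ has an $\eps$-extension or a quasiconformal $\eps$-extension, which preserves orientation if $N=n$. Then $\cC_1(S)$ has a $C\eps$-selection, and $|a_\alpha-a_\beta|\lesssim\eps d(\alpha,\beta)$ on $\cC_1(S)$.
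\end{lemma}

\begin{lemma}\label{l:suf}
Let $\lambda$ be small, and suppose that $\cC_1(S)$ has a $\lambda$-selection.
\begin{enumerate}
\item If $|a_\alpha|\le\lambda$ on $\cC_1(S)$, then $f|_S$ has a $C\lambda$-extension.
\item If $|a_\alpha-a_\beta|\le\lambda d(\alpha,\beta)$ on $\cC_1(S)$, then $f|_S$ has a quasiconformal $C\lambda$-extension.
\end{enumerate}
\end{lemma}

\subsection{The selection theorem}
The following elementary fact is proved in \S\ref{s:geom}.

\begin{lemma}\label{l:link}
If $\alpha,\beta\in\cC_1$ come from disjoint pairs, then there is $\alpha'\in\cC_1$ whose pair meets both of them, such that $d(\alpha,\alpha')+d(\alpha',\beta)\lesssim d(\alpha,\beta)$.
\end{lemma}

The main step of the paper, carried out in \S\ref{s:select}, is this.

\begin{theorem}\label{t:select}
Assume one of the following:
\[\mathrm{(I)}\ N\ge2n;\qquad\mathrm{(II)}\ n=N=2;\qquad\mathrm{(III)}\ E\text{ is $A$-uniformly disconnected}.\]
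If $\eps$ is small and $\cC_1(S)$ has an $\eps$-selection for every $S\subset E$ with $\#S\le\kappa$, then $\cC_1$ has a $C\eps$-selection.
\end{theorem}

\subsection{Obstructions}
The negative results rest on three lemmas, proved in \S\S\ref{s:twist}--\ref{s:sharp}. The first is close to the results of \cite{DF2} on sets of bounded cardinality.

\begin{lemma}\label{l:finite}
Let $N>n$. For all $k$ and $\eps>0$ there is $\delta>0$ such that every $(1+\delta)$-bi-Lipschitz map from at most $k$ points of $\RR^n$ into $\RR^N$ has an $\eps$-extension.
\end{lemma}

\begin{lemma}\label{l:twist}
Let $n<N\le2n-1$. For every $\delta>0$ there is a $(1+\delta)$-bi-Lipschitz map $f:\RR^{n-1}\times\{0,1\}\to\RR^N$ that has no extension to a quasiconformal homeomorphism of $\RR^N$.
\end{lemma}

\begin{lemma}\label{l:sharp}
If $N>n$ or $n=N=2$, then the finiteness principle fails for $(n,N)$ with $3\cdot2^{n-1}-1$ points, both for bi-Lipschitz and for quasiconformal extensions.
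\end{lemma}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorems \ref{t:main}, \ref{t:ud} and \ref{t:qc}]
The number of points cannot be lowered in Theorem \ref{t:main} or in its quasiconformal version, by Lemma \ref{l:sharp}. For the positive statements, let $\#E\ge2$, and suppose that $f|_S$ has an $\eps$-extension, or a quasiconformal one, whenever $\#S\le3\cdot2^{n-1}$.

The condition on triples shows that $f$ is injective and quasisymmetric, hence continuous. The $L$-bi-Lipschitz, or $K$-quasiconformal, homeomorphisms of $\RR^N$ with two prescribed values form a compact family. By exhausting a countable dense subset of $E$, we may therefore assume that $E$ is finite.

If $N>n$, then $\kappa=3\cdot2^{n-1}$. If $N=n$, then $2\kappa=3\cdot2^{n-1}$. In that case there cannot be two sets of at most $\kappa$ points, one admitting no orientation-preserving $\eps$-extension and the other no orientation-reversing one, since their union admits an $\eps$-extension. After composing $f$ with a reflection, we may assume that every set of at most $\kappa$ points admits an orientation-preserving $\eps$-extension.

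By Lemma \ref{l:nec} and Theorem \ref{t:select}, $\cC_1$ has a $C\eps$-selection. In the bi-Lipschitz case $|a_\alpha|\le\eps$, and Lemma \ref{l:suf}(1) finishes the proof. In the quasiconformal case, Lemma \ref{l:nec} gives $|a_\alpha-a_\beta|\lesssim\eps d(\alpha,\beta)$ when the two pairs meet. Lemma \ref{l:link} extends this bound to all $\alpha,\beta$, and Lemma \ref{l:suf}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fail} and Corollary \ref{c:blep}]
If $n<N\le2n-1$, take $\delta$ from Lemma \ref{l:finite} and $f$ from Lemma \ref{l:twist}. If $n=N\ge3$, use the example for $(n-1,N)$, which is available because $N\le2(N-1)-1$. Bi-Lipschitz homeomorphisms are quasiconformal, so this proves Theorem \ref{t:fail}.

In Corollary \ref{c:blep}, necessity follows from Lemma \ref{l:twist}. Sufficiency follows from Theorem \ref{t:main} and Lemma \ref{l:finite} with $k=3\cdot2^{n-1}$.
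\end{proof}

\section{From extensions to selections and back}\label{s:equiv}

\begin{proof}[Proof of Lemma \ref{l:nec}]
Take $R$ and $a$ from Corollary \ref{c:john}, and put $U(p)=R(p)|_{\RR^n}$ for $p\in X$. Since $X$ is $1$-separated, \eqref{e:j2} shows that $U$ and $a$ are $C\eps$-Lipschitz on $X$. Applying \eqref{e:j1} at $(y,|y-z|)$, and then \eqref{e:j2}, gives $|U(p_\alpha)u_\alpha-u'_\alpha|+|a(p_\alpha)-a_\alpha|\lesssim\eps$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:suf}]
We may assume that $\#S\ge2$. Let $U$ be the selection.

\setcounter{step}{0}
\begin{step}Completion of $U$ to orthogonal matrices.\end{step}

Completing frames scale by scale is a familiar device; compare \cite{TV,AS}. Extend the entries of $U$ to $E\times(0,\infty)$ by McShane's theorem. Every point is within distance $1$ of $X$, so after applying $\pol$ we obtain a $C\lambda$-Lipschitz extension with values in $\cV$. Put $r_j=2^{-j}\diam E$ and $U_j(x)=U(x,r_j)$ for $j\ge0$. Then
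\[\|U_{j+1}(x)-U_j(x)\|\lesssim\lambda,\qquad\|U_j(x)-U_j(y)\|\lesssim\lambda|x-y|/r_j.\]
For nearby $W,W'\in\cV$, define
\[\Theta(W',W)=\pol\big(W'W^*+(I-W'W'^*)(I-WW^*)\big)\in O(N).\]
This map is Lipschitz, $\Theta(W,W)=I$, and $\Theta(W',W)W=W'$ by \eqref{e:pol}. Fix $x_0\in E$ and $R_*\in O(N)$ extending $U_0(x_0)$. Set
\[R_0(x)=\Theta(U_0(x),U_0(x_0))R_*,\qquad R_{j+1}(x)=\Theta(U_{j+1}(x),U_j(x))R_j(x).\]
Then $R_j(x)$ extends $U_j(x)$, and $\|R_{j+1}(x)-R_j(x)\|\lesssim\lambda$. As all factors are orthogonal,
\[\|R_j(x)-R_j(y)\|\lesssim\lambda\sum_{i\le j}|x-y|/r_i\lesssim\lambda|x-y|/r_j.\]
Put $R(x,r)=R_j(x)$ for $r_{j+1}<r\le r_j$, and $R(x,r)=R_0(x)$ for $r>r_0$.

\begin{step}The map $f|_S$ is almost affine.\end{step}

In case (1) put $a=0$. In case (2) put $a(p)=\min_{\alpha\in\cC_1(S)}\big(a_\alpha+\lambda+\lambda\rho(p,p_\alpha)\big)$. In both cases $a$ is $\lambda$-Lipschitz and $|a(p_\alpha)-a_\alpha|\le\lambda$. Define similarities
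\[A_{x,r}(y)=f(x)+e^{a(x,r)}R(x,r)(y-x)\qquad(x\in S,\ r>0).\]
By Step 1, their linear parts satisfy the compatibility condition with constant $C\lambda$. Let $y\in S$ and $0<\ell=|x-y|\le r$. The constraint for $\{x,y\}$ gives $|f(y)-A_{x,\ell}(y)|\lesssim\lambda e^{a(x,\ell)}\ell$. Comparing the scales $\ell$ and $r$, we obtain
\[|f(y)-A_{x,r}(y)|\lesssim\lambda e^{a(x,r)}\ell\,(r/\ell)^{\lambda}\big(1+\log(r/\ell)\big)\lesssim\lambda e^{a(x,r)}r.\]

\begin{step}The extension has small distortion.\end{step}

Let $F$ be given by Theorem \ref{t:abt}. By the last sentence of that theorem, and by compatibility between the scales $|x-x'|/4$ and $|x-x'|/2$, the linear part of every map in the extended family is within $C\lambda e^a$ of one of the maps $e^aR$ above. So for each $x\in\RR^N$ and $r>0$ there is a number $a$, equal to $0$ in case (1), such that
\[\big||F(y)-F(x)|-e^a|y-x|\big|\lesssim\lambda e^ar\quad\text{for all }y\in B(x,r).\]
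In case (1), take $r=|y-x|$ to see that $F$ is $(1+C\lambda)$-bi-Lipschitz. In case (2), we get $|F(y)-F(x)|\le(1+C\lambda)|F(z)-F(x)|$ whenever $|y-x|\le|z-x|$, so $F$ is $(1+C\lambda)$-quasiconformal.
\end{proof}

\section{The space of locations and scales}\label{s:geom}

\begin{proof}[Proof of Lemma \ref{l:link}]
Let the two pairs have lengths $\ell_1$ and $\ell_2$. Let $\alpha'$ come from the longest segment joining a point of one pair to a point of the other, and let $\ell$ be its length. Then $\ell_1,\ell_2\le2\ell$. By \eqref{e:rho}, the distances $\rho(p_\alpha,p_{\alpha'})$, $\rho(p_{\alpha'},p_\beta)$ and $\rho(p_\alpha,p_\beta)$ equal $\log(\ell/\ell_1)$, $\log(\ell/\ell_2)$ and $\log(\ell^2/\ell_1\ell_2)$, up to $O(1)$. Finally, $d(\alpha,\beta)\ge2$.
\end{proof}

Let $B_X(p,s)$ denote a ball in $X$, and $\pi_W$ the orthogonal projection onto $W$.

\begin{lemma}\label{l:flat}
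There are $C_1,c\lesssim1$ with the following property. Let $p\in X$, $s\ge1$, and let $W\subset\RR^n$ be a subspace. If $|\pi_Wu_\alpha|\ge1/2$ for every $\alpha\in\cC_1$ with $d(p,\alpha)\le C_1s$, then $B_X(p,s)$ has type $(\dim W+1,c)$.
\end{lemma}

\begin{proof}
Let $(x,r),(x',r')\in B_X(p,s)$. If $|x-x'|>r+r'$, then \eqref{e:rho} gives $\log(|x-x'|/r)\le2s+O(1)$. So the constraint $\alpha$ of $\{x,x'\}$ has $d(p,\alpha)\le C_1s$ for a suitable $C_1$, and $|\pi_W(x-x')|\ge|x-x'|/2$. Hence in all cases $|\pi_W(x-x')|+r+r'$ is at least half of $|x-x'|+r+r'$.

It follows that the $1$-Lipschitz map $(x,r)\mapsto(\pi_Wx,r)$ from $B_X(p,s)$ to $\HH^{\dim W+1}$ decreases distances by at most $O(1)$. At scales at least $1$, pull back the covers given by Theorem \ref{t:LS}. At smaller scales use singletons.
\end{proof}

\begin{lemma}\label{l:ud}
If $E$ is $A$-uniformly disconnected, then $X$ has type $(1,c)$ with $c\lesssim1$.
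\end{lemma}

\begin{proof}
Again only scales $s\ge1$ matter. For $j\in\mathbb Z$, let $I_j=[e^{2js},e^{2(j+1)s})$. Partition $E$ into the equivalence classes $Z$ generated by steps of length at most $C_0e^{(2j+3)s}$, where $C_0$ is a large absolute constant. By \eqref{e:rho}, the sets $X\cap(Z\times I_j)$ have diameter $O(s)$. Two of them are more than $s$ apart if their indices $j$ have the same parity.
\end{proof}

\begin{lemma}\label{l:leaves}
If $Z\subset X$ has type $(m,c)$ and $\cC$ is a family of constraints, then $Z\sqcup\{\alpha\in\cC:p_\alpha\in Z\}$ has type $(m,c+2)$.
\end{lemma}

\begin{proof}
At scale $s$, add each $\alpha$ with $t_\alpha\le s$ to a member containing $p_\alpha$. Any other constraint is more than $s$ away from all other points, so it can be added to any class as a singleton.
\end{proof}

\section{Lipschitz selections in Stiefel manifolds}\label{s:select}

In this section we prove Theorem \ref{t:select}. Put $D=n$ in case (I), and $D=1$ in cases (II) and (III). For every $S\subset E$ with $\#S\le\kappa$, fix an $\eps$-selection $U_S$ of $\cC_1(S)$. We first derive constraints of increasing rank, and then satisfy them in the opposite order.

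For constraints of equal rank we use the standard identity
\[\varphi(\alpha,\beta):=\|P_\alpha-P_\beta\|=\|(I-P_\alpha)P_\beta\|.\]

\subsection{Derived constraints}
We construct families $\cC_2,\dots,\cC_{n_*}$, possibly empty, where $\cC_k$ has rank $k$. Each $\alpha\in\cC_k$ will have a \emph{support} $S_\alpha\subset E$ such that
\begin{equation}\label{e:supp}
\|U_S(p_\alpha)P_\alpha-T_\alpha\|\lesssim\eps t_\alpha\quad\text{whenever }S_\alpha\subset S,\ \#S\le\kappa.
\end{equation}
The support of $\alpha\in\cC_1$ is its pair. Distinct $\alpha,\beta\in\cC_k$ are \emph{linked} if $k\ge2$, or if $k=1$ and their supports meet. We will have
\begin{equation}\label{e:count}
\#(S_\alpha\cup S_\beta)\le3\cdot2^{k-1}\le\kappa\quad\text{for linked }\alpha,\beta\in\cC_k.
\end{equation}

Suppose that $k<n_*$ and that $\cC_k$ has been constructed. Let $\alpha,\beta\in\cC_k$ be linked, and let $v\in V_\beta$ be a unit vector with $w:=(I-P_\alpha)v\ne0$. For each such triple we put a constraint $\gamma$ in $\cC_{k+1}$, with
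\begin{equation}\label{e:derive}
\begin{gathered}
p_\gamma=p_\alpha,\qquad t_\gamma=d(\alpha,\beta)/|w|,\qquad S_\gamma=S_\alpha\cup S_\beta,\\
V_\gamma=V_\alpha\oplus\RR w,\qquad T_\gamma=U_{S_\gamma}(p_\alpha)P_\gamma.
\end{gathered}
\end{equation}
Clearly \eqref{e:count} persists. To check \eqref{e:supp}, let $S\supset S_\gamma$ and put $\Delta=U_S(p_\alpha)-U_{S_\gamma}(p_\alpha)$. By \eqref{e:supp} for $\alpha$ and $\beta$, and since both selections are $\eps$-Lipschitz, $\|\Delta P_\alpha\|+\|\Delta P_\beta\|\lesssim\eps d(\alpha,\beta)$. Hence $|\Delta w|\lesssim\eps d(\alpha,\beta)$, and $\|\Delta P_\gamma\|\lesssim\eps t_\gamma$.

\begin{lemma}\label{l:span}
Assume \textup{(I)}. Let $s\ge1$, and suppose that $B_X(p,s)$ does not have type $(n,c)$, with $c$ as in Lemma \ref{l:flat}. Then for every $1\le k\le n$ and every unit vector $v\in\RR^n$ there is $\alpha\in\cC_k$ with $d(p,\alpha)\lesssim s$ and $|P_\alpha v|\ge2^{-k}$.
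\end{lemma}

\begin{proof}
For $k=1$, apply Lemma \ref{l:flat} with $W=v^\perp$. Suppose that the claim holds for some $k<n$. Choose $\alpha$ for $v$, and choose $\beta$ for a unit vector orthogonal to $V_\alpha$. Then $\varphi(\alpha,\beta)\ge2^{-k}$.

We claim that there are linked $\xi,\zeta\in\cC_k$ with
\[d(p,\xi)+d(\xi,\zeta)\lesssim s,\qquad|P_\xi v|\ge2^{-k-1},\qquad\varphi(\xi,\zeta)\ge2^{-k-1}.\]
If $\alpha$ and $\beta$ are linked, take them. Otherwise $k=1$, and we take $\alpha'$ from Lemma \ref{l:link}. Use $(\alpha,\alpha')$ if $\varphi(\alpha,\alpha')\ge2^{-k-1}$, and $(\alpha',\beta)$ if not. Now apply \eqref{e:derive} to $\xi$, $\zeta$ and a unit vector of $V_\zeta$ for which $|w|=\varphi(\xi,\zeta)$. The resulting $\gamma$ has $d(p,\gamma)\lesssim s$ and $V_\gamma\supset V_\xi$.
\end{proof}

\subsection{Descent}
We show, for $k=n_*,\dots,1$, that $\cC_k$ has a $C\eps$-selection. The case $k=1$ is Theorem \ref{t:select}. Fix $k$. If $k<n_*$, let $U$ be a $C\eps$-selection of $\cC_{k+1}$. We may assume that $\cC_k$ is nonempty, since otherwise a constant map will do. Let $\widehat X=X\sqcup\cC_k$. This space is $1$-separated, and it has type $(n+1,C)$ by Theorem \ref{t:LS} and Lemma \ref{l:leaves}.

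\setcounter{step}{0}
\begin{step}There is a $C\eps$-Lipschitz family of linear maps $M_\alpha:\RR^n\to\RR^N$, $\alpha\in\cC_k$, with $\|M_\alpha\|\le1$, $M_\alpha P_\alpha=T_\alpha$ and $M_\alpha^*T_\alpha=P_\alpha$.\end{step}

Let $\alpha,\beta\in\cC_k$ be linked. Write $d=d(\alpha,\beta)$, $\varphi=\varphi(\alpha,\beta)$ and $W=U_{S_\alpha\cup S_\beta}(p_\alpha)$. By \eqref{e:supp} and \eqref{e:count},
\begin{equation}\label{e:W}
\|WP_\alpha-T_\alpha\|+\|WP_\beta-T_\beta\|\lesssim\eps d.
\end{equation}

If $k=n_*$, let $M_\alpha$ be the unique element of $\cV$ with $M_\alpha P_\alpha=T_\alpha$. Then \eqref{e:W} shows that $M_\alpha$ and $M_\beta$ are within $C\eps d$ of $W$. Lemma \ref{l:link} takes care of constraints that are not linked.

Now let $k<n_*$. Put $U_\alpha=U(p_\alpha)$ and $D_\alpha=T_\alpha-U_\alpha P_\alpha$, so that $\|D_\alpha\|\le2$. We claim that
\begin{equation}\label{e:key}
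\|D_\alpha-D_\beta\|+\|D_\alpha\|\,\varphi(\alpha,\beta)\lesssim\eps d(\alpha,\beta)\quad\text{for all }\alpha,\beta\in\cC_k.
\end{equation}
Suppose first that $\alpha,\beta$ are linked, and let $\Delta=W-U_\alpha$. For every $\gamma$ derived from them in \eqref{e:derive}, we have
\[\|\Delta P_\gamma\|=\|T_\gamma-U(p_\gamma)P_\gamma\|\lesssim\eps d/|w|.\]
Thus $|\Delta w|+\|\Delta P_\alpha\||w|\lesssim\eps d$. Taking the supremum over $v$ gives
\[\|\Delta(I-P_\alpha)P_\beta\|+\|\Delta P_\alpha\|\varphi\lesssim\eps d,\]
which is trivially true as well when $\varphi=0$. Since
\[P_\alpha-P_\beta=P_\alpha(I-P_\beta)-(I-P_\alpha)P_\beta\quad\text{and}\quad\|P_\alpha(I-P_\beta)\|\le\varphi,\]
it follows that $\|\Delta(P_\alpha-P_\beta)\|\lesssim\eps d$. By \eqref{e:W} and the Lipschitz bound on $U$, we have $D_\alpha=\Delta P_\alpha+O(\eps d)$ and $D_\beta=\Delta P_\beta+O(\eps d)$. This proves \eqref{e:key} for linked constraints. For the others, use Lemma \ref{l:link} and the inequality
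\[\|D_\alpha\|\varphi(\alpha,\beta)\le\|D_\alpha\|\varphi(\alpha,\alpha')+\|D_{\alpha'}\|\varphi(\alpha',\beta)+\|D_\alpha-D_{\alpha'}\|.\]
As $T_\alpha=D_\alpha+U_\alpha P_\alpha$, we also obtain
\begin{equation}\label{e:T}
\|T_\alpha-T_\beta\|\le\varphi(\alpha,\beta)+C\eps d(\alpha,\beta).
\end{equation}

Define
\[M_\alpha=T_\alpha+(I-T_\alpha T_\alpha^*)U_\alpha(I-P_\alpha).\]
The three algebraic properties are immediate. Since $T_\alpha^*=D_\alpha^*+P_\alpha U_\alpha^*$ and $U_\alpha^*U_\alpha=I$,
\begin{equation}\label{e:M}
M_\alpha=U_\alpha+D_\alpha-T_\alpha D_\alpha^*U_\alpha(I-P_\alpha).
\end{equation}
The factors $T_\alpha$ and $I-P_\alpha$ need not be Lipschitz in $\alpha$. However, their increments are $O(\varphi+\eps d)$ by \eqref{e:T}, and in \eqref{e:M} they are multiplied by $D_\alpha^*$. So \eqref{e:key} gives $\|M_\alpha-M_\beta\|\lesssim\eps d(\alpha,\beta)$. This completes Step 1.

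Extend $M$ entry by entry to a $C\eps$-Lipschitz map on $\widehat X$ with $\|M\|\lesssim1$. Let $\sigma(q)$ be the least singular value of $M(q)$, multiplied by the sign of $\det M(q)$ if $N=n$. This quantity is a $1$-Lipschitz function of the matrix, and it equals $1$ on $\cV$. Put $\theta=2^{-n-3}$ and
\[G_1=\{\sigma\ge\theta\},\qquad G_2=\{\sigma\ge2\theta\},\qquad Y=\{\sigma<3\theta\}.\]
On $G_1$, the map $\pol(M)$ is $C\eps$-Lipschitz and takes values in $\cV$. By \eqref{e:pol}, it satisfies $\pol(M_\alpha)P_\alpha=T_\alpha$ for $\alpha\in G_1\cap\cC_k$.

\begin{step}There is $\delta\gtrsim1$ such that every ball in $\widehat X$ of radius $s=\delta/\eps$ centered in $Y$ has type $(D,C)$.\end{step}

In case (III) this follows from Lemmas \ref{l:ud} and \ref{l:leaves}. Consider the other two cases. We will choose $\delta$ below, and then take $\eps\le\delta$, so that $s\ge1$. Let $q\in Y$. If $q$ is a constraint with $t_q>s$, then the ball is a single point. Otherwise let $p=q$ or $p=p_q$, according as $q\in X$ or $q\in\cC_k$. Then $d(p,q)\le s$, and by Lemma \ref{l:leaves} it suffices to show that $B_X(p,s)$ has type $(D,c)$. Suppose that it does not.

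In case (I), let $v$ be a unit vector and take $\alpha$ from Lemma \ref{l:span}. Then
\[|M(q)v|\ge|M_\alpha v|-C\eps s\ge|T_\alpha^*M_\alpha v|-C\delta=|P_\alpha v|-C\delta\ge2^{-n}-C\delta.\]
In case (II) we have $k=n_*=1$. Lemma \ref{l:flat} with $W=\{0\}$ gives $\alpha\in\cC_1$ with $d(p,\alpha)\le C_1s$, so $\sigma(q)\ge\sigma(\alpha)-C\delta=1-C\delta$. The constants here do not depend on $\delta$. For small $\delta$, both cases give $\sigma(q)\ge3\theta$, which is a contradiction.

\begin{step}There is a $C\eps$-Lipschitz map $\widetilde U:\cC_k\to\cV$ with $\widetilde U(\alpha)P_\alpha=T_\alpha$ for all $\alpha$, and $\widetilde U=\pol(M)$ on $G_1\cap\cC_k$.\end{step}

If $k=n_*$, take $\widetilde U=M$. Let $k<n_*$. By \eqref{e:M}, $\sigma(\alpha)\ge1-2\|D_\alpha\|$, so $\|D_\alpha\|\ge1/4$ on $Y\cap\cC_k$. By \eqref{e:key} and \eqref{e:T}, the map $\alpha\mapsto T_\alpha$ is therefore $C\eps$-Lipschitz on $Y\cap\cC_k$.

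Let $\mathcal B$ be the manifold of partial isometries $\RR^n\to\RR^N$ of rank $k$, and let
\[\mathcal E=\{(T,W)\in\mathcal B\times\cV:WT^*T=T\}.\]
The projection $\mathcal E\to\mathcal B$ is equivariant under $SO(n)\times SO(N)$, which is transitive on $\mathcal B$, so it is a smooth bundle. If $N>n$, the fiber is the manifold of orthonormal $(n-k)$-frames in $\RR^{N-k}$, which is $(N-n-1)$-connected. If $N=n$, it is $SO(n-k)$, which is connected. In each of our three cases the fiber is thus $(D-1)$-connected, and so is $\cV$.

By Step 2 and Lemma \ref{l:section}, the lift $(T_\alpha,\pol(M_\alpha))$ extends from $G_1\cap Y\cap\cC_k$ to a $C\eps$-Lipschitz lift $(T_\alpha,\widetilde U(\alpha))$ on $Y\cap\cC_k$. On $\cC_k\setminus Y$, put $\widetilde U=\pol(M)$. Two constraints lie both in $Y$, or both in $G_1$, or else their values of $\sigma$ differ by at least $\theta$. In the last case they are at distance $\gtrsim1/\eps$. Hence $\widetilde U$ is $C\eps$-Lipschitz on $\cC_k$.

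\begin{step}The family $\cC_k$ has a $C\eps$-selection.\end{step}

Put $\widetilde U=\pol(M)$ on $G_2$. Then $\widetilde U$ is $C\eps$-Lipschitz on $\cC_k\cup G_2$, because a constraint outside $G_1$ is at distance $\gtrsim1/\eps$ from $G_2$. Apply Lemma \ref{l:section} to the bundle $\cV\to\{\text{point}\}$ to extend $\widetilde U$ from $Y\cap(\cC_k\cup G_2)$ to $Y$. Two points of $\widehat X$ lie both in $Y$, or both in $G_2$, or are at distance $\gtrsim1/\eps$. So $\widetilde U$ is $C\eps$-Lipschitz on $\widehat X$. Finally,
\[\|\widetilde U(p_\alpha)P_\alpha-T_\alpha\|\le\|\widetilde U(p_\alpha)-\widetilde U(\alpha)\|\lesssim\eps t_\alpha.\]
This completes the descent, and with it the proof of Theorem \ref{t:select}.\qed

\section{Counterexamples I: twisting}\label{s:twist}

\begin{proof}[Proof of Lemma \ref{l:finite}]
Suppose not. Then there are $\eps>0$ and $(1+\delta_j)$-bi-Lipschitz maps $f_j$ on sets $E_j$ of one fixed cardinality, with $\delta_j\to0$, that have no $\eps$-extension. Label the points, so that the constraints of pairs are identified for different $j$. After passing to a subsequence, each distance $d(\alpha,\beta)$ either stays bounded or tends to infinity. Staying bounded is an equivalence relation.

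By \eqref{e:rho}, the pairs in one class $\mathcal K$ have comparable lengths and lie within a bounded multiple of that length from each other. Translate and rescale, and pass to a further subsequence. The points of these pairs and their images then converge, and the limiting correspondence preserves distances. So there is $W_{\mathcal K}\in\cV$ with $\|W_{\mathcal K}P_\alpha-T_\alpha\|\to0$ for all $\alpha\in\mathcal K$.

The sets $\{p_\alpha:\alpha\in\mathcal K\}$ are at mutual distance at least $s_j$, where $s_j\to\infty$. Since $N>n$, the manifold $\cV$ is connected. Choose Lipschitz paths $c_{\mathcal K}:[0,1]\to\cV$ from $W_{\mathcal K}$ to a common point $W_0$. Put $U(p)=c_{\mathcal K}(3t/s_j)$ if $p$ is at distance $t\le s_j/3$ from the set of class $\mathcal K$, and $U=W_0$ elsewhere. This is a $\lambda_j$-selection with $\lambda_j\to0$. Lemma \ref{l:suf} gives a contradiction.
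\end{proof}

Twisted strips are a familiar source of counterexamples in this subject; compare the M\"obius strip in \cite[Counterexample 12.4]{DT}. We use one whose twisting has positive density.

\begin{proof}[Proof of Lemma \ref{l:twist}]
Let $m=N-n$, so that $1\le m\le n-1$, and write $\RR^N=\RR^{n-1}\times\RR^{m+1}$. Choose a smooth $\mathbb Z^m$-periodic map $\nu_0:\RR^m\to S^m$ of degree one on the torus. For small $\tau>0$ and $x\in\RR^{n-1}$, put $\nu(x)=\nu_0(\tau x_1,\dots,\tau x_m)$ and
\[f(x,0)=(x,0),\qquad f(x,1)=(x,\nu(x)).\]
Distances between points of different hyperplanes are preserved, and $\nu$ is $O(\tau)$-Lipschitz. So $f$ is $(1+\delta)$-bi-Lipschitz if $\tau$ is small.

Suppose that a quasiconformal homeomorphism $F=(F',F'')$ extends $f$, and let $\eta$ be its quasisymmetry control function. Regard $z=(x,t)$, with $x\in\RR^m\subset\RR^{n-1}$ and $t>0$, both as a point of $\RR^n$ and as a point of $\HH^{m+1}$. The map $F$ fixes $\RR^{n-1}$ pointwise, and $x$ is the point of $\RR^{n-1}$ nearest to $z$. Therefore
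\[|F(z)-F(x)|\le\eta(1)\dist(F(z),\RR^{n-1})=\eta(1)|F''(z)|.\]
It follows that $g=F''/|F''|:\HH^{m+1}\to S^m$ satisfies
\[|g(z)-g(z')|\le2\eta(1)\eta(|z-z'|/t).\]
So $g$ is uniformly continuous in the hyperbolic metric, and $g(\cdot,1)=\nu$.

Approximate $g$ uniformly by a Lipschitz map $g_1:\HH^{m+1}\to\RR^{m+1}$. Add $\chi(t)(\nu(x)-g_1(x,1))$, where $\chi$ is a cutoff with $\chi(1)=1$ supported in $(1/2,2)$, and normalize. We obtain $h:\HH^{m+1}\to S^m$ with $h(\cdot,1)=\nu$ and $|\nabla h|\le L/t$ for some $L<\infty$.

Let $\omega$ be the volume form of $S^m$ with total mass one. Apply Stokes' theorem to $h^*\omega$ on the box $[0,R]^m\times[1,R]$, where $\tau R$ is a large integer. The bottom face contributes $(\tau R)^m$ in absolute value. The top face contributes $O(L^m)$, and each side contributes at most $CL^mR^{m-1}\int_1^Rt^{-m}\,dt$. Hence
\[(\tau R)^m\lesssim L^m\big(1+R^{m-1}\log R\big),\]
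which is false for large $R$.
\end{proof}

\section{Counterexamples II: the number of points}\label{s:sharp}

It remains to prove Lemma \ref{l:sharp}.

\begin{proof}[Proof of Lemma \ref{l:sharp} when $n=N=2$]
Let $b$ be large. Let $E$ consist of the triangle $\{0,e_1,e_2\}$ and its translate by $be_1$. Let $f$ fix the first triangle and reflect the second in the $e_1$-axis. By Corollary \ref{c:john}, an extension of small distortion would have both orientations, so there is none.

Delete a point of the second triangle, and let $S$ be the remaining set. The constant map $I$ satisfies all constraints in $\cC_1(S)$ up to $O(1/b)$, except possibly the constraint $\alpha$ of the surviving pair in that triangle. The point $p_\alpha$ is at distance $\gtrsim\log b$ from the locations of all the other constraints. Rotating gradually on a ball around $p_\alpha$ gives a $(C/\log b)$-selection. By Lemma \ref{l:suf}, $f|_S$ has a $(C/\log b)$-extension. If a point of the first triangle is deleted, compose with the reflection and argue in the same way. Now let $b\to\infty$.
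\end{proof}

When $N>n$ we reduce to a linear problem. The example is in the spirit of Shvartsman's sharpness result for the Zygmund class \cite{Shv87}, and we give a direct construction.

\begin{proof}[Proof of Lemma \ref{l:sharp} when $N>n$]
Put $m=n-1$. Let $e_0,\dots,e_m$ be an orthonormal basis of $\RR^n$, and let $\Lambda$ be large. Implicit constants do not depend on $\Lambda$. For $\omega\in\{0,1\}^m$, put $\pi_i(\omega)=\omega_1\cdots\omega_{i-1}$, with $\pi_1=1$, and
\[y_\omega=\sum_{j=1}^m\omega_j\exp(\Lambda^j)\,e_0,\qquad z_\omega=y_\omega+2e_0+\sum_{i=1}^m\Lambda^{-i}\pi_i(\omega)e_i.\]
Let $E$ be the union of the triples $\{y_\omega,y_\omega+e_0,z_\omega\}$, so that $\#E=3\cdot2^{n-1}$. Define $\phi(z_\omega)=\Lambda\pi_{m+1}(\omega)$, and $\phi=0$ at the other points. Choose $p_\omega\in X$ within distance $1$ of $(y_\omega,1)$. If $j$ is the largest index at which $\omega$ and $\omega'$ differ, then $\rho(p_\omega,p_{\omega'})=2\Lambda^j+O(1)$.

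A \emph{$\lambda$-field on $S\subset E$} is a $\lambda$-Lipschitz map $g=\sum g_ie_i:X\to\RR^n$ such that
\[|\phi(y)-\phi(z)-\langle g(p_\alpha),y-z\rangle|\le\lambda|y-z|\]
for every pair $\{y,z\}\subset S$, where $\alpha$ is the constraint of that pair.

\setcounter{step}{0}
\begin{step}If $E$ has a $\lambda$-field, then $\lambda\gtrsim\Lambda$.\end{step}

The pairs inside one triple are located within $O(1)$ of $p_\omega$. They give $|g_0(p_\omega)|\lesssim\lambda$, and then
\[\Big|\sum_{i=1}^m\pi_i(\omega)\Lambda^{-i}g_i(p_\omega)-\Lambda\pi_{m+1}(\omega)\Big|\lesssim\lambda.\]
Sum these expressions over $\omega$ with the signs $(-1)^{\omega_1+\dots+\omega_m}$. Changing $\omega_i$ alone leaves $\pi_i$ unchanged and changes $\Lambda^{-i}g_i(p_\omega)$ by $O(\lambda)$. So the terms containing $g$ contribute $O(\lambda)$, while the last term contributes $\pm\Lambda$.

\begin{step}If $S$ is $E$ with one point deleted, then $S$ has a bounded $C$-field.\end{step}

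Let the deleted point belong to the triple $\omega^*$. Choose $b=\pm1$ so that the function $\Lambda\pi_{m+1}+b\Lambda\mathbf 1_{\{\omega^*\}}$, written as a multilinear polynomial in $\omega$, has no term $\omega_1\cdots\omega_m$. Grouping monomials by their first missing variable, we get
\[\Lambda\pi_{m+1}(\omega)+b\Lambda\mathbf 1_{\{\omega^*\}}(\omega)=\sum_{i=1}^m\pi_i(\omega)h_i(\omega_{i+1},\dots,\omega_m),\qquad|h_i|\lesssim\Lambda.\]
For $i\ge1$, put $g_i(p_\omega)=\Lambda^ih_i(\omega_{i+1},\dots,\omega_m)$. Two of these values can differ only when the largest differing index $j$ exceeds $i$, and then they differ by $O(\Lambda^{i+1})=O(\Lambda^j)$. So $g_i$ extends to a $C$-Lipschitz function on $X$ with $|g_i|\lesssim\Lambda^{i+1}$. Put
\[g_0(p)=\gamma\max\{0,1-2\rho(p,p_{\omega^*})/\Lambda\}.\]
Here $\gamma=0$ if $z_{\omega^*}$ was deleted. Otherwise $\gamma=-b\Lambda/l$, where $l\in\{1,2\}$ is the difference between the $e_0$-coordinates of $z_{\omega^*}$ and the other surviving point of its triple. Then $g_0$ is $2$-Lipschitz, and the conditions for pairs inside any one triple hold with error $O(1)$.

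If $y$ and $z$ belong to different triples, then $|y-z|\ge e^\Lambda/2$ and $g_0(p_\alpha)=0$. For $i\ge1$, the $e_i$-coordinate of $y-z$ is at most $\Lambda^{-i}$ in absolute value. Thus the error is $O(\Lambda)$, which is less than $|y-z|$.

\begin{step}Return to near-isometries.\end{step}

Let $e$ be a unit vector orthogonal to $\RR^n$, and put $f(y)=y+\tau\phi(y)e$. For fixed $\Lambda$, as $\tau\to0$,
\[u_\alpha'=u_\alpha+\tau\frac{\phi(y)-\phi(z)}{|y-z|}e+o(\tau),\qquad a_\alpha=o(\tau).\]
Let $g$ be a field from Step 2, and let $U(p)$ be the result of applying $\pol$ to the map $v\mapsto v+\tau\langle g(p),v\rangle e$. This changes the map by $o(\tau)$, uniformly in $p$. Since $X$ is $1$-separated, $U$ is a $C\tau$-selection of $\cC_1(S)$ for small $\tau$. By Lemma \ref{l:suf}, the restriction of $f$ to any proper subset of $E$ has a $C\tau$-extension, and hence also a quasiconformal $C\tau$-extension.

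Suppose that either version of the finiteness principle holds with $3\cdot2^{n-1}-1$ points and constant $C_*$. By Lemma \ref{l:nec}, $\cC_1$ then has a $CC_*\tau$-selection $U$. For small $\tau$, the map $g=U^*e/\tau$ is a $C(C_*+1)$-field on $E$. This contradicts Step 1 when $\Lambda$ is large.
\end{proof}

\end{document}
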